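# Large holes of the Boolean model are round

Claude

*Autonomous unpublished manuscript*

**Abstract.** At high intensity, a typical hole of the Boolean model resembles the Crofton cell, and a large Crofton cell is nearly a ball, as D. G. Kendall conjectured. We prove Kendall's conjecture for the Boolean model itself, in every dimension, for balls with radii bounded away from zero and infinity. At every intensity above a fixed constant, a hole conditioned to have large volume is close to a ball perforated by small islands. The estimate is exponential and uniform in the intensity, from the scale of the Crofton cell up to infinite volume. We also identify the exponential rate of the volume tail and the order of its second term. The main tool is a coupling that exchanges pieces of two independent Boolean models.

## 1. Introduction and notations

The study of the holes left by a dense Boolean model goes back to Hall [12], who showed that after rescaling they become cells of a Poisson hyperplane tessellation. Molchanov [18] treated more general grains. Calka, Michel and Paroux [6] coupled the two planar models, found the second-order term, and bounded the tail of the outer radius. These limit theorems describe holes of typical size. Our purpose is to describe all the holes that are much larger.

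Let $d\ge2$. Let $\omega$ be a Poisson process of open balls in $\mathbb R^d$, whose centres have intensity $\lambda$ and whose radii are independent with law $\mu$ on $[r,1]$, where $r>0$. The vacant set $V=V(\omega)$ is the complement of their union, and its connected components are the *holes*. Let $D_0$ be the hole containing $0$, with $D_0=\emptyset$ if $0$ is covered. We write $|\cdot|$ for volume, $\oplus$ for Minkowski addition, and $B_t=B(0,t)$. The constants $c,C>0$ depend only on $d$ and $r$. Throughout, $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(d,r)$ is large enough.

The known results can be summarised as follows. We shall not use them.

**Theorem 1** ([12], [13], [15]). *As $\lambda\to\infty$, the set $\lambda D_0$, conditioned to be non-empty, converges in law to the Crofton cell $\mathscr C$ of an isotropic Poisson hyperplane process. Conditionally on $|\mathscr C|\ge t$, the shape of $\mathscr C$ tends to that of a ball as $t\to\infty$.*

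The second assertion is Kendall's conjecture. It was proved by Kovalenko in the plane and by Hug, Reitzner and Schneider in all dimensions, using the convexity of $\mathscr C$.

Theorem 1 says nothing about the large holes of a given Boolean model. Such a hole is not convex, and it contains a positive density of obstacles. The logarithm of the probability of reaching volume $v$ is of order $v$, whereas different shapes are only told apart at order $v^{(d-1)/d}$.

An *island* of a closed connected set is a bounded component of its complement. Given $v>0$, put $\ell=(\log(2+v))^2$. A set is *small* if its diameter is less than $\ell$, and *large* otherwise. Let $D^\sharp$ be the union of a hole $D$ and its small islands. We shall construct a density $\rho=\rho(\lambda)\in[1-e^{-c\lambda},1)$ and set
$$\Delta_v(D)=v^{-1}\inf\{|D^\sharp\triangle B|:\ B\text{ is a ball of volume }v/\rho\}.$$
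Our main result, Theorem 4, is that for every $\eta>0$,
$$\mathbf P\big(\Delta_v(D_0)>\eta\ \big|\ |D_0|\ge v\big)\le\exp\big(-c_\eta\lambda\max(v^{1/d},v^{(d-1)/d})\big)\tag{1}$$
as soon as $\lambda^dv$ is large. For $v=t\lambda^{-d}\le1$ the exponent is $-c_\eta t^{1/d}$, as for the Crofton cell. For fixed $\lambda$ and $v\to\infty$, (1) exhibits a spherical droplet in the *subcritical* phase of a percolation model.

Subcritical decay for the vacant set is studied in [11]. Spherical shapes in a high-density limit appear in [1], for finite occupied clusters, and in [9], for the Widom–Rowlinson model. At fixed parameters, the closest results are the lattice Wulff constructions [2, 4, 7, 10], and [5] for a model without symmetry.

Several of our tools are borrowed. Section 2 uses the concatenation argument of Kunz and Souillard [16], and Section 3 uses Zahradník's truncation of contour weights [22]. The coupling of Section 4 is related to disagreement percolation [21] and cluster swapping [19]. The resulting inequality plays the role of the fundamental estimate of Γ-convergence [3]. The passage from submodularity to convexity in Section 5 is a known device; see [8].

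Section 2 contains elementary tail estimates. Section 3 identifies the volume-order cost of a hole, and Section 4 constructs the coupling. Section 5 deduces that the remaining cost is a multiple of the perimeter. The theorems on large holes are stated and proved in Section 6.

## 2. Estimates on the outer radius and the volume

### 2.1. Notations

A *cube* means a closed cell of a fixed cubic grid whose cells have diameter $r/10$. Two cubes are adjacent if they intersect. Let $\Gamma(X)$ be the set of cubes meeting $X$, and let $n(X)=\#\Gamma(X)$. If $X$ is connected, then $\Gamma(X)$ is connected and $n(X)\ge\operatorname{diam}X$. At most $C^k$ connected sets of $k$ cubes contain a given cube.

To *clear* a bounded set $X$ is to delete the balls that meet it. The cleared process has the law of $\omega$ conditioned to leave $X$ vacant. Hence, for every event $\mathcal E$,
$$\mathbf P(\text{the cleared process is in }\mathcal E)\le e^{\lambda|X\oplus B_1|}\,\mathbf P(\omega\in\mathcal E).\tag{2}$$

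Vacant sets are locally semi-algebraic. Thus they, their boundaries and their complements have locally finitely many components, all path connected.

We use two classical topological facts. If $F$ is a component of the complement of a closed connected set, then $F^c$ is connected. Also, $\mathbb R^d$ is unicoherent: two closed connected sets that cover it have a connected intersection. It follows that $\partial F$ is connected. In particular, a closed connected set containing an island stays connected when that island is removed.

### 2.2. Tail estimates

The second part of the next lemma follows the sector argument of [6, Theorem 3].

**Lemma 1.** *A given cube meets a hole of diameter at least $t$ with probability at most $e^{-c\lambda t}$. Moreover,*
$$\mathbf P(D_0\not\subset B_t\mid0\in V)\le Ce^{-c\lambda t}\qquad(t>0).$$

*Proof.* A cube meeting $V$ contains no centre. Counting connected sets of $\lceil t\rceil$ cubes gives the first bound. Since $\mathbf P(0\in V)\ge e^{-C\lambda}$, the second follows for $t\ge C$. By monotonicity it remains to treat $t\le r$.

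Cover $\partial B_t$ by $C$ caps $\{y\in\partial B_t:|y/t-\theta|\le1/4\}$, with $|\theta|=1$. Consider a ball $B(x,R)$ with $R<|x|<R+t/4$ and $|x/|x|-\theta|\le1/4$. It misses $0$. It contains the cap, on which $|x-y|\le|x|-7t/8+t^2/(2|x|)<R$. The expected number of such balls is at least $c\lambda t$. ∎

Put $q(u)=\mathbf P(|D_0|\ge u)$.

**Lemma 2.** *Let $u,u'\ge0$.*

(a) $q(u+u'+1)\ge\big(e^\lambda(u+u'+1)\big)^{-C}q(u)q(u')$.

(b) *The union of the holes containing $k$ given points has volume at least $u$ with probability at most $\big(e^\lambda(u+k)\big)^{Ck}q(u)$.*

*Proof.* We have $q(u)\ge e^{-C\lambda(u+1)}$. By Lemma 1, the holes through $k$ given points have diameter at most $t=C(u+k)$, except with probability $q(u)/2$.

(a) Take $k=1$. A rightmost point of $D_0$ then lies in one of $(Ct)^d$ cubes. By translation, with probability at least $q(u)/(Ct)^d$ there is a connected vacant subset of $\{x_1\le-1\}$ that has volume at least $u$ and meets $B_2$. This event is decreasing; we omit it if $u=0$. Apply the Harris–FKG inequality to this event, its mirror image for $u'$, and the vacancy of $B_{2+\sqrt d}$.

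(b) Let $q_k(u)$ be the supremum of the probability in question, so that $q_1=q$. Let $h$ be the hole through the first point, and let $H'$ be the union of the holes through the others. The case $h=\emptyset$ contributes at most $q_{k-1}(u)$.

If $\operatorname{dist}(h,H')\le5$, clearing one of $(Ct)^d$ fixed balls of radius $6$ joins $h$ to $H'$. By (2), this case contributes at most $(Ct)^de^{C\lambda}q_{k-1}(u)$.

In the remaining case, condition on $\Gamma(h)$ and on $j=\lfloor|h|\rfloor$. This involves only the balls meeting the cubes of $\Gamma(h)$, while holes at distance more than $4$ from these cubes are determined by the other balls. So this case contributes at most
$$q(u)+\sum_{0\le j<u}q(j)\,q_{k-1}(u-j-1).$$
Part (a) and induction on $k$ finish the proof. ∎

## 3. The gas of islands and the exponential rate

### 3.1. Choice of the rate

For a finite set $\zeta$ of balls, let $F(\zeta)$ be the complement of the unbounded component of $V(\zeta)$. Its components are the *islands of $\zeta$*. We need two observations.

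- If $F$ is an island of a vacant component $X$, and $\xi$ is the set of balls contained in $F$, then $F=F(\xi)$. Indeed $F^c$ is connected, and a path in $V(\xi)$ leaving $F$ would join a point of $F$ to $X$ in the original vacant set.
- If $F(\xi_1),\dots,F(\xi_k)$ are disjoint, then $F(\bigcup\xi_i)=\bigcup F(\xi_i)$, by unicoherence.

Let $\pi=\sum_k(\lambda\,dx\,d\mu)^{\otimes k}/k!$, a measure on finite sets of balls. For a bounded Borel set $G$ and a parameter $\gamma$, put
$$Z(G)=\int\mathbf 1\{F(\zeta)\subset G\}\,e^{-\gamma|F(\zeta)|}\,\pi(d\zeta),$$
and let $\mathbf P_G$ be the associated probability measure. By the two observations, the islands form a gas whose only interaction is that they are disjoint. In particular, $Z$ is supermultiplicative over disjoint sets.

**Proposition 1.** *There are $\gamma=\lambda-\varepsilon$, with $0<\varepsilon\le e^{-c\lambda}$, and $\rho\in[1-e^{-c\lambda},1)$ such that, for every bounded Borel set $G$:*

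(a) $\big|\log Z(G)-\varepsilon|G|\big|\le n(\partial G)$;

(b) $\mathbf P_G(x\in F(\zeta))\le1/4$ *and* $|\mathbf P_G(x\notin F(\zeta))-\rho|\le e^{-\operatorname{dist}(x,G^c)}$ *for all $x\in G$;*

(c) *under $\mathbf P_G$, there are $k$ or more islands of diameter at least $t$ with probability at most $(n(G)e^{-c\lambda-t})^k$.*

*Proof.* Call $\xi$ a *polymer* if $F=F(\xi)$ is non-empty and connected, and write $n_\xi=n(\partial F)$. For now, $\varepsilon\in[0,1]$ is arbitrary.

*Step 1: a contour bound.* If $y\in\partial B(x,r)$, then
$$B\big(y+0.4(x-y),\,0.3r\big)\subset B(x,0.9r)\cap B(y,0.7r).\tag{3}$$
Fix $\Gamma=\Gamma(\partial F)$. The union $I$ of the cubes contained in $F$ then has at most $C^{\#\Gamma}$ possible values. All centres of $\xi$ lie in $I'=\{x:B(x,0.9r)\subset I\}$.

Every $y\in\partial F$ lies on the boundary of some ball $B(x,r)\subset F$. The ball on the left of (3) is then contained in $I\setminus I'$. Thus $|F|-|I'|\ge c\,\#\Gamma$, and
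$$\int\mathbf 1\{\Gamma(\partial F)=\Gamma\}\,e^{-\lambda|F|}\,\pi(d\xi)\le(Ce^{-c\lambda})^{\#\Gamma}.\tag{4}$$

*Step 2: nested islands.* Let $F^\circ=\{x:\operatorname{dist}(x,F^c)>1\}$. Two polymers are *compatible* if $F\cap F'=\emptyset$, or $F'\subset F^\circ$, or $F\subset F'^\circ$. Islands with disjoint boundaries are nested or disjoint. Hence incompatible polymers intersect and have boundaries at distance at most $1$.

Put $w(d\xi)=e^{-\gamma|F|}\pi(d\xi)/Z(F^\circ)$. Then $Z(G)$ is the partition function of compatible polymers in $G$ with activity $w$. This follows by induction on $\operatorname{diam}G$: integrating out the polymers nested in a maximal one gives the factor $Z(F^\circ)$.

Choose $K_0=K_0(d,r)$ such that $|F\setminus F^\circ|+n(\partial F^\circ)\le K_0n_\xi$ for all polymers. Define a truncated activity
$$w'(d\xi)=\frac{e^{-\gamma|F|}\,\pi(d\xi)}{\max\big(Z(F^\circ),\,e^{\varepsilon|F|-K_0n_\xi}\big)},$$
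with partition function $Z'\le Z$. By (4), for every cube $Q$,
$$\int_{F\cap Q\ne\emptyset}e^{2n_\xi}\,w'(d\xi)\le e^{-c\lambda}.\tag{5}$$

We use Ueltschi's form [20, Theorem 1] of the Kotecký–Preiss theorem [14]. Suppose that an activity $m$ and a function $a\ge0$ satisfy $\int e^a\,dm<\infty$ and
$$\int_{\xi'\text{ incompatible with }\xi}e^{a(\xi')}\,m(d\xi')\le a(\xi)\quad\text{for all }\xi.$$
Then the logarithm of the partition function is an absolutely convergent integral over clusters, that is, sequences of polymers with connected incompatibility graph. Moreover, the clusters containing a polymer from a set $\mathcal S$ have total absolute weight at most $\int_{\mathcal S}e^a\,dm$.

By (5), this applies in bounded sets with $a(\xi)=n_\xi$, both to $w'$ and to $e^{n_\xi}w'$. Let $X$ denote the union of the islands of a cluster. It is connected, with diameter at most $\sum n_\xi$. We obtain a translation-invariant signed measure $\nu$ such that
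$$\log Z'(G)=\nu(X\subset G),\qquad\int_{X\cap Q\ne\emptyset}e^{\operatorname{diam}X}\,d|\nu|\le e^{-c\lambda}.\tag{6}$$

*Step 3: a fixed point.* Put $p(\varepsilon)=\int_{0\in X}|X|^{-1}d\nu$. Then $p|G|=\int|X\cap G|\,|X|^{-1}d\nu$, so (6) gives
$$\big|\log Z'(G)-p|G|\big|\le n(\partial G).$$
The function $p$ is continuous by dominated convergence, and $p\le e^{-c\lambda}$. It is positive, because $Z'$ is supermultiplicative and exceeds $1$ on a large box. We can therefore choose $\varepsilon$ with $p(\varepsilon)=\varepsilon$. For this value,
$$Z(F^\circ)\ge Z'(F^\circ)\ge e^{\varepsilon|F|-K_0n_\xi}.$$
Hence $w'=w$ and $Z'=Z$, which proves (a).

Next,
$$\mathbf P_G(x\notin F(\zeta))=Z(G\setminus\{x\})/Z(G)=\exp\big(-\nu(x\in X\subset G)\big).$$
This gives (b), with $\rho=\exp(-\nu(0\in X))$. By (6), $Z(G\setminus B_2)/Z(G)$ is bounded below. So a one-ball island covers $0$ with probability bounded below as $G\uparrow\mathbb R^d$, and $\rho<1$.

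Finally, $Z(G)\ge Z(G\setminus\bigcup F_i)\prod Z(F_i^\circ)$ for disjoint islands $F_i\subset G$. The factorial moment measures of the islands are therefore bounded by the powers of $w$, and (c) follows from (5). ∎

From now on $\gamma$ and $\rho$ have these values. Until the end of Section 6.1, we write $v=L^d$ with $L$ large, so that $\ell$ is of order $(\log L)^2$. Thresholds on $L$ never depend on $\lambda$.

**Lemma 3.** *Fix $K$. For $L$ large and $n(\partial G)\le KL^{d-1}$,*
$$\mathbf P_G\Big(\text{all islands are small and }\big||G\setminus F(\zeta)|-\rho|G|\big|>L^d/\sqrt\ell\Big)\le e^{-\lambda L^{d-3/4}}.$$

*Proof.* By the isoperimetric inequality, $n(G)=O(L^d)$. If $\lambda\ge L^{1/4}$, then $(1-\rho)|G|=o(1)$. The event then requires at least $L^{d-1/2}$ islands, and Proposition 1(c) applies.

Suppose $\lambda<L^{1/4}$. Consider the open cells contained in $G$ of a grid of mesh $\ell^2$. They cover $G$ up to volume $O(\ell^{2d}L^{d-1})$. Condition on the islands that are not contained in one of these cells; we may assume that they are small.

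The other islands form independent gases in what remains of the cells. By Proposition 1(b), the mean volume outside $F(\zeta)$ in each cell is $\rho\ell^{2d}(1+O(1/\ell))$. Hoeffding's inequality gives the bound $2\exp(-c_KL^d/\ell^{2d+1})\le\exp(-L^{d-1/2})$. ∎

### 3.2. Upper bounds

Let $\Lambda\ge L$ satisfy $\log\Lambda\le\ell/(2d)$. A *droplet* is a union, possibly empty, of large holes contained in $B_\Lambda$. For a droplet $H$, let $H^\sharp$ be obtained by adding the small islands of its holes. These islands meet no hole of $H$ and are pairwise disjoint. Since islands have connected boundary,
$$\text{if $F$ is any small island with $\partial F\subset H$, then }F\subset H^\sharp.\tag{7}$$

Let $N(H^1,H^2)$ be the total number of cubes in those components of $\Gamma(\partial H^1\cup\partial H^2)$ that have at least $\ell$ cubes. Put $N(H)=N(H,\emptyset)$. The set $\partial H^\sharp$ is a union of large connected subsets of $\partial H$, so all cubes meeting it are counted in $N(H)$.

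**Proposition 2.** *Fix $K$. The following bounds hold for $L$ large.*

(a) *Let $A$ be a set of cubes. Some droplet satisfies $|H|\ge u$ and $A\subset\Gamma(\partial H)$ with probability at most $2e^{-\gamma u-c\lambda\#A}$.*

(b) *Two independent models contain droplets with $|H^i|\ge u^i$ and $N(H^1,H^2)\ge t$ with probability at most $8e^{-\gamma(u^1+u^2)-c\lambda t}$.*

(c) *Some droplet satisfies $|H|\ge u$, $N(H)\le KL^{d-1}$ and $\big||H|-\rho|H^\sharp|\big|>2L^d/\sqrt\ell$ with probability at most $2e^{-\gamma u-\lambda L^{d-3/4}}$.*

*Proof.* (a) Obtain $G$ from $H$ by filling the small islands whose boundary meets no cube of $A$. Then $\Gamma=\Gamma(\partial G)$ contains $A$. Each component of $\Gamma$ contains a cube of $A$ or has at least $\ell$ cubes.

Let $I$ be the union of the cubes meeting $G$, and let $I^+=I\oplus B_{0.9r}$. Given $\Gamma$, there are at most $C^{\#\Gamma}$ choices for $I$. Every $y\in\partial G$ lies on the boundary of a ball $B(x,r)$ missing $G$. Hence (3) gives $|I^+\setminus I|\ge c\,\#\Gamma$.

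A ball centred in $I^+$ meets $G$, so it lies in a filled island. The set $\zeta$ of these balls therefore satisfies
$$F(\zeta)=G\setminus H\subset I,\qquad|I|-|F(\zeta)|\ge u.$$
For fixed $I$, the law of $\zeta$ has density $e^{-\lambda|I^+|}$ with respect to $\pi$. By Proposition 1(a), this event has probability at most
$$e^{-\lambda|I^+|}\,e^{\gamma(|I|-u)}\,Z(I)\le e^{-\gamma u-\lambda|I^+\setminus I|+n(\partial I)}\le e^{-\gamma u-c\lambda\#\Gamma}.\tag{8}$$
Sum over $I$ and $\Gamma$, using half of the last exponent to extract $e^{-c\lambda\#A/2}$. The sum over the possible components of $\Gamma$ is at most $\exp(\#A+C\Lambda^de^{-\ell})\le2e^{\#A}$. This proves (a).

(b) Let $A$ be the set of cubes counted by $N(H^1,H^2)$. There are $2^{\#A}$ ways to share it between the two droplets. Apply (a) to each part, and sum over the components of $A$ as above.

(c) Repeat the proof of (a) with $A=\emptyset$. Now $G=H^\sharp$, and $n(\partial I)+|I\setminus G|\le CKL^{d-1}$. Lemma 3 provides the extra factor in (8). ∎

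### 3.3. A lower bound

Let $I$ be a polyhedron, that is, a finite union of $d$-dimensional convex polytopes. Let $\mathcal E$ be a set of configurations $\zeta$ satisfying $F(\zeta)\subset I$ and $j\le|I\setminus F(\zeta)|<j+1$. By Proposition 1(a), the balls meeting $I$ form a member of $\mathcal E$ with probability at least
$$e^{-\lambda|I\oplus B_1|}\,e^{\gamma(|I|-j-1)}\,Z(I)\,\mathbf P_I(\mathcal E)\ge e^{-\gamma j-C\lambda n(\partial I)}\,\mathbf P_I(\mathcal E).\tag{9}$$
On this event, each component of $I$, with the islands removed, is connected and vacant. It still contains its boundary.

Put $s(u)=-\log q(u)-\gamma u$. Lemma 2(a) gives
$$s(u+u')\le s(u)+s(u')+C\lambda+C\log(u+u'+1).\tag{10}$$
For $u\ge4$, apply (9) to $I=[0,u^{1/d}]^d$. By Proposition 1(b), $|I\setminus F(\zeta)|\ge u/2$ with $\mathbf P_I$-probability at least $1/2$. So some integer $j\in[u/2-1,u]$ has $s(j)\le C\lambda u^{(d-1)/d}$. Repeating the argument for $u-j\le3u/4$, and using (10), we get
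$$s(u)\le C\lambda(u+1)^{(d-1)/d}\qquad(u\ge0).\tag{11}$$

## 4. Coupling and exchange of droplets

### 4.1. Families and their cost

Fix sequences $\lambda_n\ge\lambda_0$ and $L_n\to\infty$, and a non-principal ultrafilter on $\mathbb N$. Limits in $n$, and the corresponding symbols $o(\cdot)$ and $O(\cdot)$, are taken along this ultrafilter. We omit $n$ from $\lambda,L,\ell,\gamma,\rho$.

A *family* $\mathcal A$ consists of numbers $0\le u_n=O(L^d)$ and measurable classes $\mathcal A_n$ of compact sets of volume at least $u_n$. These sets must lie in balls $B_{\Lambda_n}$ with $\log\Lambda_n=o(\ell)$. Let $\mathbf P(\mathcal A_n)$ be the probability that some member of $\mathcal A_n$ is a droplet. The *cost* of the family is
$$\kappa(\mathcal A)=-\lim\frac{\log\big(e^{\gamma u_n}\mathbf P(\mathcal A_n)\big)}{\lambda L^{d-1}}.$$
It is non-negative by Proposition 2(a).

When constructing a family of finite cost, it is enough that each hole *meets* $B_{\Lambda_n}$. Indeed, by Lemma 1, such a hole has diameter above $L^{d+1}$ with probability at most $e^{-c\lambda L^{d+1}}$. This is negligible, and we may enlarge $\Lambda_n$ by $L^{d+1}$.

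A family has *shape* $(E_n)$ if
$$\sup_{H\in\mathcal A_n}|L^{-1}H^\sharp\triangle E_n|\to0\qquad\text{and}\qquad L^{-d}u_n-\rho|E_n|\to0.$$
We write $\operatorname{Per}$ for De Giorgi's perimeter, and refer to [17] for the standard facts about it.

A *block* is a closed cell of the grid of mesh $\ell$. Given two droplets, a block is *rough* if it is within distance $5\ell$ of a cube counted by $N(H^1,H^2)$. The $5\ell$-neighbourhood of any other block lies entirely inside or entirely outside each $H^{i\sharp}$. This gives the block a *type* in $\{0,1\}^2$, with $1$ meaning inside. The rough blocks and the types together form the *skeleton*.

A connected set of $k\ge\ell$ cubes is within distance $5\ell$ of at most $Ck/\ell$ blocks. So if $N\le KL^{d-1}$, there are at most $CKL^{d-1}/\ell$ rough blocks, of total volume $o(L^d)$. Adjacent non-rough blocks have the same type. The number of possible skeletons is therefore at most
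$$\exp\big(CKL^{d-1}\ell^{-1}\log\Lambda_n\big)=e^{o(L^{d-1})}.\tag{12}$$

**Lemma 4.** *Let $\mathcal A$ have finite cost, and let $K>C\kappa(\mathcal A)$. Then $\mathcal A$ has a subfamily with the same $u_n$ and the same cost, whose members satisfy $N(H)\le KL^{d-1}$, and which has a shape $(E_n)$ with $\operatorname{Per}(E_n)\le CK$.*

*Proof.* Discard the members with $|H|>u_n+L^{d-1/2}$, those with $N(H)>KL^{d-1}$, and those with $\big||H|-\rho|H^\sharp|\big|>2L^d/\sqrt\ell$. By the three parts of Proposition 2, the cost is unchanged. By (12), we may also fix the skeleton of $(H,\emptyset)$. Choose one remaining $H$, and let $LE_n$ be the union of the cubes meeting $H^\sharp$. ∎

### 4.2. The exchange inequality

**Proposition 3.** *Let $\mathcal A^1,\mathcal A^2$ have finite costs and shapes $(E_n^1),(E_n^2)$. Let $\varphi_n:\mathbb R^d\to[0,1]$ have uniformly bounded first and second derivatives. Then there are sets $U_n$ with $\{\varphi_n\ge2/3\}\subset U_n\subset\{\varphi_n>1/3\}$, and families $\mathcal A^\pm$ with shapes*
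$$E_n^+=(E_n^1\cap U_n)\cup(E_n^2\setminus U_n),\qquad E_n^-=(E_n^2\cap U_n)\cup(E_n^1\setminus U_n),$$
*such that*
$$\kappa(\mathcal A^+)+\kappa(\mathcal A^-)\le\kappa(\mathcal A^1)+\kappa(\mathcal A^2)+C\lim\int_{E_n^1\triangle E_n^2}|\nabla\varphi_n|.\tag{13}$$

The point is that the cut costs nothing inside $E_n^1\cap E_n^2$, although it meets many islands there. We bend it around them in a way that preserves the Poisson law exactly.

*Proof.* Let $\omega^1,\omega^2$ be independent models. Consider the event that they contain droplets $H^i\in\mathcal A^i_n$. By Proposition 2(b) and (12), we may also impose $N(H^1,H^2)\le KL^{d-1}$ for a large $K$, and fix the skeleton. This loses a factor $e^{o(L^{d-1})}$ in probability. Call the resulting event $\mathcal E$.

*Step 1: the cut.* For $t\in[0.4,0.6]$, let $U$ be the union of the blocks whose centre $z$ satisfies $\varphi_n(z/L)>t$. Its boundary is a union of faces of blocks. Such a face is *inner* if one of its two blocks has type $(1,1)$, and *outer* if one has type $(0,0)$. Let $\Sigma$ be the union of the remaining faces. These belong only to rough blocks and to blocks of types $(1,0)$ and $(0,1)$.

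A given face of a block containing $x$ lies in $\partial U$ for a set of $t$ of length at most $(\ell/L)(|\nabla\varphi_n(x/L)|+o(1))$. The blocks that are rough or of type other than $(0,0)$ have total volume $O(L^d)$. By averaging, we can fix $t$ so that the non-outer faces have area $O(L^{d-1})$ and
$$|\Sigma\oplus B_1|\le CL^{d-1}\Big(\int_{E_n^1\triangle E_n^2}|\nabla\varphi_n|+o(1)\Big).\tag{14}$$
Put $U_n=L^{-1}U$. All these sets are deterministic.

*Step 2: the coupling.* Let $Y$ be the union of the large components of $V(\omega^1\cup\omega^2)$. Let $T$ be the union of the small components of $Y^c$ that meet an inner face, and put $\tilde U=U\cup T$.

Let $\omega^+$ consist of the balls of $\omega^1$ centred in $\tilde U$ and the balls of $\omega^2$ centred outside $\tilde U$. Let $\omega^-$ consist of the other balls. The set $\tilde U$ depends only on $\omega^1\cup\omega^2$. Given this union, the labels $1,2$ of the balls are independent and uniform. Hence $\omega^+$ and $\omega^-$ are again independent Boolean models. Finally, clear $\Sigma$ in both.

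*Step 3: on $\mathcal E$, every component of $Y^c$ meeting an inner face is small.* Let $Q$ be a block of type $(1,1)$, and put $S=\partial H^1\cup\partial H^2$. Since $Q$ is not rough, every component of $S$ within distance $5\ell$ of $Q$ has diameter less than $\ell/10$. Fill all the islands of these components. The resulting compact sets are finite in number, and pairwise nested or disjoint.

We claim that they cover every $x\notin Y$ within distance $2\ell$ of $Q$. This is clear if $x\in S$. Otherwise, let $\Omega$ be the component of $x$ in $S^c$.

- If $\Omega\subset H^1\cap H^2$, then $\Omega$ is small, because $x\notin Y$.
- If not, $\Omega$ lies in a small island of $H^1$ or $H^2$, because $x\in H^{1\sharp}\cap H^{2\sharp}$.

In both cases the outer boundary of $\overline\Omega$ is a connected subset of $S$ that surrounds $x$ and lies within distance $3\ell$ of $Q$. This proves the claim. So every path in $Y^c$ that stays within distance $2\ell$ of $Q$ has diameter less than $\ell/10$, and Step 3 follows.

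*Step 4: the new droplets.* On $\mathcal E$, put
$$A^+=(H^1\cap\tilde U)\cup(H^2\setminus\tilde U),$$
and define $A^-$ symmetrically. Then $|A^+|+|A^-|=|H^1|+|H^2|$.

First, $A^+$ is vacant for the cleared $\omega^+$. Indeed, suppose that a ball $b\in\omega^+$ contains $x\in A^+$. Exactly one of $x$ and the centre of $b$ lies in $\tilde U$. The ball $b$ lies in one component of $Y^c$, so it misses $T$, and it therefore meets a face of $\partial U$. This face is not inner, by Step 3. It is not outer, being within distance $2$ of $H^1\cup H^2$. Thus $b$ meets $\Sigma$ and has been deleted.

Next, every $x\in A^+$ lies in a large hole of the cleared $\omega^+$. Let $h$ be the hole of $H^1$ or $H^2$ from which $x$ comes. If $h$ misses $\partial\tilde U$, then $h\subset A^+$ and we are done. Otherwise, follow a path in $h$ from $x$ to its first point $y$ on $\partial\tilde U$. This part of the path is vacant for the cleared $\omega^+$.

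We have $y\in\partial T\cup(\partial U\setminus T)$, and $y$ is on no outer face. By Step 3, $y\in Y\cup\Sigma$. Both $Y$ and $\Sigma$ are vacant and have only large components, as required.

Let $H^\pm$ be the union of the new holes meeting $A^\pm$. By (7), $H^{+\sharp}$ contains all points of $(H^{1\sharp}\cap U)\cup(H^{2\sharp}\setminus U)$ at distance more than $2\ell$ from $\partial U$. The analogous statement holds for $H^-$. Since the non-outer faces have area $O(L^{d-1})$,
$$|E_n^\pm\setminus L^{-1}H^{\pm\sharp}|\le\eta_n\tag{15}$$
for some deterministic $\eta_n\to0$.

*Step 5: costs and shapes.* Losing a factor $O(L^d)$ in probability, we can fix $u_n^\pm\ge0$ such that $|A^\pm|\ge u_n^\pm$ and $|u_n^++u_n^--u_n^1-u_n^2|\le1$. Define $\mathcal A_n^\pm$ by the conditions $|H|\ge u_n^\pm$ and (15). The independence of $\omega^+$ and $\omega^-$, together with (2) and (14), gives (13).

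By Lemma 4, we may pass to subfamilies with shapes $\tilde E_n^\pm$. By (15), these contain $E_n^\pm$ up to volume $o(1)$. Moreover,
$$|\tilde E_n^+|+|\tilde E_n^-|=\frac{u_n^1+u_n^2}{\rho L^d}+o(1)=|E_n^+|+|E_n^-|+o(1).$$
So the shapes are $E_n^\pm$. ∎

## 5. Identification of the limit cost

### 5.1. The cost of a fixed set

For a set $E$ of finite volume, let $J(E)$ be the infimum of the costs of the families with constant shape $E$. Convergence of sets means $L^1$ convergence of their indicators.

**Lemma 5.** *The functional $J$ is invariant under isometries and lower semicontinuous, and $c\operatorname{Per}\le J\le C\operatorname{Per}$.*

*Moreover, let $E^1,E^2$ have finite volume and perimeter, and let $\varphi:\mathbb R^d\to[0,1]$ have bounded first and second derivatives. Then there are sets $E^\pm$ with $\mathbf 1_{E^+}+\mathbf 1_{E^-}=\mathbf 1_{E^1}+\mathbf 1_{E^2}$, such that $E^+$ agrees with $E^1$ on $\{\varphi=1\}$ and with $E^2$ on $\{\varphi=0\}$, and*
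$$J(E^+)+J(E^-)\le J(E^1)+J(E^2)+C\int_{E^1\triangle E^2}|\nabla\varphi|.\tag{16}$$

*Proof.* The model and the definition of a family are invariant under isometries. The lower bound follows from Lemma 4.

For semicontinuity, let $E^k\to E$, and choose a family of shape $E^k$ and cost at most $J(E^k)+1/k$. At index $n$ use the $k$th family, where $k\le n$ is the largest index for which all the limits defining that family, its shape and its cost are achieved within $1/k$. Then $k\to\infty$ along the ultrafilter, and the resulting family has shape $E$.

Let $P$ be a polyhedron. Apply (9) to $I=LP$, together with Proposition 1(c), Lemma 3 and (7). For some $u_n=\rho|I|+o(L^d)$, the droplets with $|H|\ge u_n$ and $H^\sharp\supset I$ form a family of cost at most $C\operatorname{Per}(P)$. The shape given by Lemma 4 asymptotically contains $P$ and has the same volume, so it is $P$. Polyhedral approximation and semicontinuity give the upper bound for all sets.

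Finally, apply Proposition 3 to families of shapes $E^1,E^2$ and optimal costs, which exist by the same diagonal argument. The sets $E_n^\pm$ lie in $E^1\cup E^2$. By Lemma 4, they are within $o(1)$ of sets of bounded perimeter. They therefore converge, and (16) follows. ∎

The next proof uses only the properties listed in Lemma 5.

**Theorem 2.** *There is $\sigma\in[c,C]$ such that $J=\sigma\operatorname{Per}$.*

*Proof.* Let $z$ be a linear coordinate and let $a<b$. For $E$ of finite perimeter,
$$J(E)+J(E\cap\{a<z<b\})=J(E\cap\{z>a\})+J(E\cap\{z<b\}).\tag{17}$$
Indeed, take $\varphi$ going from $0$ to $1$ inside the slab. Then (16) turns the pair of sets on either side of (17) into the pair on the other side, with no error term.

*Step 1: polyhedra.* Fix $\delta>0$. Give the sign $+$ to the intervals $\delta(j-\frac14,j+\frac54)$, and the sign $-$ to their overlaps $\delta(j-\frac14,j+\frac14)$, for $j\in\mathbb Z$. Iterating (17) in each coordinate gives, for a polyhedron $P$,
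$$J(P)=\sum_Q\pm J(P\cap Q).$$
Here $Q$ runs over the products of these intervals, and its sign is the product of their signs.

Average this identity over translations and rotations of the grid. We obtain $J(P)=\int g_\delta(P-x)\,dx$, where
$$g_\delta(E)=\delta^{-d}\int_{O(d)}\sum_{i=1}^{2^d}\pm J(E\cap\vartheta Q_i)\,d\vartheta,$$
and the $Q_i$ are the $2^d$ kinds of boxes, centred at $0$.

The function $g_\delta$ is rotation invariant and depends only on $E\cap B_{d\delta}$. It satisfies $|g_\delta(P-x)|\le C_P/\delta$, with a uniform constant for convex $P$. It vanishes if $E$ misses $B_{d\delta}$. It also vanishes if $E\supset B_{d\delta}$, since otherwise $J([0,t]^d)$ would be of order $t^d$ as $t\to\infty$.

Near a facet of $P$, and away from the lower-dimensional faces, $P$ coincides with a half-space. Hence
$$J(P)=\sigma_\delta\operatorname{Per}(P)+O_P(\delta),\qquad\sigma_\delta=\int_{\mathbb R}g_\delta(\{x_1<t\})\,dt.$$
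Letting $\delta\to0$ shows that $J(P)/\operatorname{Per}(P)$ is a constant $\sigma$.

By approximation and semicontinuity, $W=\sigma\operatorname{Per}-J$ is non-negative on sets of finite perimeter. It vanishes on polyhedra. It satisfies (17), because the perimeter does.

*Step 2: smooth sets.* Let $E$ be bounded with smooth boundary. Choose the axes so that the part of $\partial E$ whose normal is parallel to an axis has zero area. By (17) and $W\ge0$,
$$W(E)\le\sum_QW(E\cap Q),$$
where $Q$ now runs over the products of positive intervals. Only the $O(\delta^{1-d})$ boxes meeting $\partial E$ contribute, each by $O(\delta^{d-1})$. Choose a boundary point in each of them.

Fix $\theta>0$. The boxes whose chosen normal is within angle $\theta$ of an axis contribute an amount that tends to $0$ when $\delta\to0$ and then $\theta\to0$.

Let $Q$ be any other box. There are $M=M(E)$ and an affine coordinate $z$ along the outer normal such that
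$$Q\cap\{z<M\delta^2\}\subset E\cap Q\subset\{z<3M\delta^2\}.$$
Put $T=E\cap Q\cap\{z>0\}$. Applying (17) to the slab $\{0<z<M\delta^2\}$ gives $W(E\cap Q)=W(T)$.

The boundary of $T$ has three parts: a base in $\{z=0\}$, a lateral part of area $O_\theta(\delta^d)$, and a top whose normal is within $O(\delta)$ of the $z$ direction. By the divergence theorem,
$$\operatorname{Per}(T)=2\operatorname{area}(\text{base})+O_\theta(\delta^d).$$

Glue $k\asymp\delta^{1-d}$ copies of $T$, by their bases, onto one face of $[0,1]^d$, in a grid of separated positions. Call the result $E_\delta$. By (17), $W(E_\delta)=kW(T)$. On the other hand, $E_\delta\to[0,1]^d$ with convergence of the perimeters. Semicontinuity of $J$ then gives $W(E_\delta)\to0$.

Taking the worst box for each $\delta$, we get $W(T)=o(\delta^{d-1})$ uniformly. Thus $W(E)=0$.

*Step 3: submodularity.* We show that, for sets of finite perimeter,
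$$J(E^1\cup E^2)+J(E^1\cap E^2)\le J(E^1)+J(E^2).\tag{18}$$
By Fubini's theorem, after almost any translation of $E^2$ the two reduced boundaries meet in zero area. By semicontinuity we may assume that this holds.

Let $f=\mathbf 1_{E^1}-\mathbf 1_{E^2}$ and $f_\delta=f*\chi_\delta$, where $\chi_\delta$ is a radial mollifier. Apply (16) with $\varphi=\psi(f_\delta)$, where $\psi$ is smooth, equal to $0$ below $-1/4$ and equal to $1$ above $1/4$. As $\delta\to0$, we have $E^+\to E^1\cup E^2$ and $E^-\to E^1\cap E^2$. The error term is at most
$$C\int|Df|(dy)\int\chi_\delta(x-y)\,\mathbf 1\{f(x)\ne0,\ |f_\delta(x)|\le1/4\}\,dx.$$
By the theorems of De Giorgi and Federer, at $|Df|$-almost every $y$ the blow-up of $f$ is plus or minus the indicator of a half-space. On that half-space the mollified indicator is at least $1/2$. So the inner integral tends to $0$. Dominated convergence and semicontinuity give (18).

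*Step 4: arbitrary sets.* Let $E$ have finite perimeter. Let $y_1,y_2,\dots$ be independent with density $\chi_\delta$, and put $f_k=k^{-1}\sum_{i\le k}\mathbf 1_{E+y_i}$. By repeatedly replacing two sets with their union and intersection, we can sort the sets $E+y_i$ into the level sets of $f_k$. Hence (18) gives
$$\int_0^1J(\{f_k>t\})\,dt\le J(E).$$
Almost surely $f_k\to f=\mathbf 1_E*\chi_\delta$ in $L^1$. By semicontinuity and Fatou's lemma, the same inequality holds for $f$. By Sard's theorem, almost all level sets of $f$ are bounded and smooth. Step 2 and the coarea formula give $\sigma\int|\nabla f|\le J(E)$. Letting $\delta\to0$, we obtain $\sigma\operatorname{Per}(E)\le J(E)$. ∎

### 5.2. Families with given volume

Let $\rho_\infty=\lim\rho$, and let $b(m)$ be $\sigma$ times the perimeter of a ball of volume $m/\rho_\infty$.

**Proposition 4.** *A family with $L^{-d}u_n\to m>0$ has cost at least $b(m)$. If equality holds, it has a subfamily of the same cost whose shape is a sequence of balls of volume $m/\rho_\infty$.*

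*Proof.* We argue by concentration-compactness. Assume that the cost $\kappa$ is finite, and take a shape $(E_n)$ from Lemma 4. By the relative isoperimetric inequality in unit boxes, some unit box, centred at $x_n$, contains volume at least
$$\min\big(1/2,\ c(|E_n|/(\kappa+1))^d\big)\tag{19}$$
of $E_n$. The sets $E_n-x_n$ converge locally to a set $E^1$ of finite volume. Choose $t_n\to\infty$ so slowly that $(E_n-x_n)\cap B_{t_n+1}\to E^1$.

Apply Proposition 3 to our family and to the family consisting of the empty droplet, which has cost $0$. Take $\varphi_n=1$ on $B(x_n,t_n)$ and $\varphi_n=0$ outside $B(x_n,t_n+1)$. The error term vanishes. So $\kappa$ is at least $J(E^1)$ plus the cost of a family whose shape carries the remaining volume.

Iterating, we obtain sets $E^j$ with $\kappa\ge\sigma\sum_j\operatorname{Per}(E^j)$. By (19), the remaining volume tends to $0$, so $\sum_j|E^j|=m/\rho_\infty$. The isoperimetric inequality and the strict subadditivity of $t\mapsto t^{(d-1)/d}$ give $\kappa\ge b(m)$. Equality forces $E^1$ to be a ball carrying all the volume. ∎

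## 6. Size and shape of large holes

### 6.1. Tail probability of the volume

**Theorem 3.** *Let $\lambda\ge\lambda_0$, and let $\gamma\in[\lambda-e^{-c\lambda},\lambda)$ be given by Proposition 1. Then*
$$\mathbf P(|D_0|\ge v)=e^{-\gamma v-s(v)},\qquad c\lambda v^{(d-1)/d}\le s(v)\le C\lambda v^{(d-1)/d},$$
*for all $v$ above a threshold that does not depend on $\lambda$. Moreover, for every $m>0$, $s(mv)/s(v)\to m^{(d-1)/d}$ as $v\to\infty$.*

*Proof.* The sequences of Section 4 are arbitrary. It is therefore enough to prove that
$$\lim\frac{s(mL^d)}{\lambda L^{d-1}}=b(m).\tag{20}$$
The inequality $\ge$ is Proposition 4, applied to the family of connected sets that contain $0$ and have volume at least $mL^d$.

For the converse, let $0<m'<m$. By Theorem 2, there is a family of cost at most $b(m)$ whose shape is a ball of volume $m'/\rho_\infty$. It has $u_n\sim m'L^d$. By Lemma 4, we may assume $N(H)\le KL^{d-1}$ for its members.

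Index the cubes by $\mathbb Z^d$. For each member $H$, there is a residue modulo $\lfloor\ell\rfloor$ such that at most $k=\lceil dKL^{d-1}/\lfloor\ell\rfloor\rceil$ of the cubes counted by $N(H)$ have a coordinate with that residue. Every hole of $H$ meets one of these cubes, because its outer boundary is large and connected.

There are at most $(C\Lambda_n)^{dk}$ choices for these cubes. After clearing them, $H$ is contained in the union of the holes through their centres. By (2) and Lemma 2(b),
$$\mathbf P(\mathcal A_n)\le(e^\lambda\Lambda_n)^{Ck}q(u_n)=e^{o(\lambda L^{d-1})}q(u_n).$$
Hence $\lim s(u_n)/(\lambda L^{d-1})\le b(m)$. By (10) and (11), the left side of (20) is at most $b(m)+C(m-m')^{(d-1)/d}$. Now let $m'\uparrow m$. ∎

### 6.2. Kendall's conjecture for the Boolean model

**Theorem 4.** *For every $\eta>0$ there are $c_\eta,M_\eta>0$, depending only on $d$, $\mu$ and $\eta$, such that*
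$$\mathbf P\big(\Delta_v(D_0)>\eta\ \big|\ |D_0|\ge v\big)\le\exp\big(-c_\eta\lambda\max(v^{1/d},v^{(d-1)/d})\big)$$
*for all $\lambda\ge\lambda_0$ and all $v\ge M_\eta\lambda^{-d}$.*

*Proof.* Suppose not. Then there are $\lambda_n\ge\lambda_0$ and $v_n\ge n\lambda_n^{-d}$ for which the bound fails with $c_\eta=1/n$. After extraction, $v_n$ tends to infinity or to a finite limit.

*Case 1: $v_n\to\infty$.* Put $L_n=v_n^{1/d}$. Consider the family of connected sets $H\ni0$ with $|H|\ge v_n$ and $\Delta_{v_n}(H)>\eta$. By (20) and our assumption, it has cost $b(1)$. By Proposition 4, it has members with $\Delta_{v_n}(H)\to0$. This is a contradiction.

*Case 2: $a=v_n^{1/d}$ has a finite limit.* Then $\lambda a\to\infty$, $\lambda\to\infty$ and $\rho\to1$. Write $\mathbf P^0=\mathbf P(\,\cdot\mid0\in V)$, and let $X\ni0$ be compact. If $D_0/a$ is at Hausdorff distance less than $\delta$ from $X$, then no ball of radius $R$ is centred in $aX\oplus B_{R-a\delta}$. Under $\mathbf P^0$, this has probability at most $\exp(-\lambda a\Psi_{n,\delta}(X))$, where
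$$\Psi_{n,\delta}(X)=a^{-1}\int\big(|aX\oplus B_{R-a\delta}|-|B_R|\big)\,\mu(dR).$$
Put $\Psi=\lim_{\delta\downarrow0}\lim_n\Psi_{n,\delta}$. Let $B$ be the closed ball of volume $1$ centred at $0$. Requiring $aB$ to be vacant gives
$$\mathbf P^0(|D_0|\ge v_n)\ge\exp\big(-\lambda a(\Psi(B)+o(1))\big).\tag{21}$$

If $|X|\ge1$ and $X$ is not a translate of $B$, then $\Psi(X)>\Psi(B)$. When $\lim a>0$, this is the Brunn–Minkowski inequality with its equality case. When $a\to0$, the set $aX\oplus B_{R-a\delta}$ is star-shaped, with radial function $R+a(h_X-\delta)+O(a^2)$, where $h_X$ is the support function. So $\Psi$ is a multiple of the mean width, and the claim is Urysohn's inequality with its equality case.

By Lemma 1, for a large constant $M$ the event $D_0/a\not\subset B_M$ has $\mathbf P^0$-probability at most $e^{-\lambda a(\Psi(B)+1)}$. Fix $\eta'>0$. Consider the compact sets $X$ with $0\in X\subset\overline B_M$ and $|X|\ge1$ that are at Hausdorff distance at least $\eta'$ from all translates of $B$. They form a compact class, because volume is upper semicontinuous.

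Cover this class by finitely many Hausdorff neighbourhoods on which $\lim_n\Psi_{n,\delta}(X)>\Psi(B)$, and compare with (21). Conditionally on $|D_0|\ge v_n$, the set $D_0/a$ is within $\eta'$ of a translate of $B$, except with probability $e^{-c'\lambda a}$ for some $c'>0$.

In that case $D_0^\sharp/a$ has volume at least $1$ and lies in a translate of $B\oplus B_{\eta'}$. So $\Delta_{v_n}(D_0)\le\eta$ if $\eta'$ is small and $n$ is large. Since $a$ is bounded, this is again a contradiction. ∎

The round shape is also visible without conditioning.

**Corollary 1.** *Fix $\lambda\ge\lambda_0$, and let $D^{(n)}$ be a hole of largest volume among those meeting $[0,n]^d$. There are numbers $v_n\sim(d/\gamma)\log n$ such that $|D^{(n)}|/v_n\to1$ and $\Delta_{v_n}(D^{(n)})\to0$ in probability.*

*Proof.* Let $v_n$ be the largest integer $v$ with $n^dq(v)\ge v^{d+1}$. Theorem 3 gives its asymptotics, and Lemma 2(a) gives $n^dq(v_n)=O(v_n^C)$.

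A given point lies in a hole of volume at least $v_n$ and diameter at most $Cv_n$ with probability at least $q(v_n)/2$. These events are independent on a grid of mesh $C'v_n$. Hence $|D^{(n)}|\ge v_n$ with probability tending to $1$. By Lemma 1, we may also assume $D^{(n)}\subset[-n,2n]^d$.

Call a hole bad if it has volume at least $(1+\eta)v_n$, or if it has volume at least $v_n$ and $\Delta_{v_n}>\eta$. By Theorems 3 and 4, the expected volume covered by bad holes in $[-n,2n]^d$ tends to $0$. Markov's inequality concludes the proof. ∎

**Remark (what remains open).** The constant $\sigma$ in Theorem 2 may depend on the sequences chosen in Section 4. This does not affect the shape, but we have not proved that $s(v)/v^{(d-1)/d}$ converges at fixed $\lambda$. High intensity is used for the contour estimates of Sections 2 and 3. We do not know whether large holes remain round for intensities close to the percolation threshold of the vacant set.

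## References

[1] Alexander, K. S. (1993). Finite clusters in high-density continuous percolation: compression and sphericality. *Prob. Theory Relat. Fields* **97**.

[2] Alexander, K. S., Chayes, J. T. and Chayes, L. (1990). The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation. *Commun. Math. Phys.* **131**.

[3] Ambrosio, L. and Braides, A. (1990). Functionals defined on partitions in sets of finite perimeter I. *J. Math. Pures Appl.* **69**.

[4] Bodineau, T. (1999). The Wulff construction in three and more dimensions. *Commun. Math. Phys.* **207**.

[5] Bodineau, T. and Presutti, E. (2003). Surface tension and Wulff shape for a lattice model without spin flip symmetry. *Ann. Henri Poincaré* **4**.

[6] Calka, P., Michel, J. and Paroux, K. (2008). Refined convergence for the Boolean model. arXiv:0804.3088.

[7] Cerf, R. (2000). *Large deviations for three dimensional supercritical percolation.* Astérisque **267**.

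[8] Chambolle, A., Giacomini, A. and Lussardi, L. (2010). Continuous limits of discrete perimeters. *ESAIM Math. Model. Numer. Anal.* **44**.

[9] den Hollander, F., Jansen, S., Kotecký, R. and Pulvirenti, E. The Widom–Rowlinson model: mesoscopic fluctuations for the critical droplet. arXiv:1907.00453.

[10] Dobrushin, R., Kotecký, R. and Shlosman, S. (1992). *Wulff Construction: A Global Shape from Local Interaction.* American Mathematical Society.

[11] Duminil-Copin, H., Raoufi, A. and Tassion, V. (2020). Subcritical phase of $d$-dimensional Poisson–Boolean percolation and its vacant set. *Ann. Henri Lebesgue* **3**.

[12] Hall, P. (1985). Distribution of size, structure and number of vacant regions in a high-intensity mosaic. *Z. Wahrscheinlichkeitsth.* **70**.

[13] Hug, D., Reitzner, M. and Schneider, R. (2004). The limit shape of the zero cell in a stationary Poisson hyperplane tessellation. *Ann. Prob.* **32**.

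[14] Kotecký, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. *Commun. Math. Phys.* **103**.

[15] Kovalenko, I. N. (1997). Proof of David Kendall's conjecture concerning the shape of large random polygons. *Cybernet. Systems Anal.* **33**.

[16] Kunz, H. and Souillard, B. (1978). Essential singularity in percolation problems and asymptotic behavior of cluster size distribution. *J. Statist. Phys.* **19**.

[17] Maggi, F. (2012). *Sets of Finite Perimeter and Geometric Variational Problems.* Cambridge University Press.

[18] Molchanov, I. (1996). A limit theorem for scaled vacancies of the Boolean model. *Stochastics Stochastics Rep.* **58**.

[19] Sheffield, S. (2005). *Random surfaces.* Astérisque **304**.

[20] Ueltschi, D. (2004). Cluster expansions and correlation functions. *Moscow Math. J.* **4**.

[21] van den Berg, J. (1993). A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. *Commun. Math. Phys.* **152**.

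[22] Zahradník, M. (1984). An alternate version of Pirogov–Sinai theory. *Commun. Math. Phys.* **93**.
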